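\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title{Characteristic decompositions and a deformation theorem for Poincar\'{e} duality pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
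Scott and Swarup decomposed orientable Poincar\'{e} duality pairs along annuli and tori with virtually polycyclic groups. We construct a canonical decomposition which encloses all essential annuli, with no restriction on their groups or on orientability. Outside its characteristic pieces the boundary is determined by the group. This gives an algebraic form of Johannson's Deformation Theorem in every dimension at least three.
\end{abstract}

\tableofcontents

\section*{Introduction}

The theory of Jaco and Shalen \cite{JS} and Johannson \cite{Jo} makes two assertions about a Haken $3$--manifold with incompressible boundary. The first is that its essential annuli and tori can be deformed into a submanifold made of $I$--bundles and Seifert fibre spaces. The second, Johannson's Deformation Theorem, is that the rest of the manifold is determined by the fundamental group.

Scott and Swarup \cite[Theorem 3.14]{SS2}, extending work of Kropholler \cite{K} on tori, proved an analogue of the first assertion for orientable Poincar\'{e} duality pairs $(G,\partial G)$ of dimension $n+2\geq3$. Their decomposition $\Gamma_{n,n+1}(G)$ takes account only of annuli with virtually polycyclic ($VPC$) groups. They asked whether the second assertion also has an analogue. Reeves, Scott and Swarup \cite{RSS2} found one for orientable pairs of dimension three, and discussed the obstacles in higher dimensions in \cite{RSS1}. In general dimension, Kapovich and Kleiner \cite[Proposition 8.11]{KK} proved uniqueness of $\partial G$ under a coarse non-separation hypothesis, which plays the role of the absence of annuli. See \cite{H} for recent work in dimension three on how far $G$ determines $\partial G$.

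When $n\geq2$, there are too few $VPC$ annuli. The product of a closed hyperbolic $n$--manifold with a pair of pants has none, although its fundamental group does not even determine the number of boundary components (Example \ref{ex1}).

In this paper we drop both the $VPC$ condition on annuli and the orientability of the pair. An annulus will be given by two boundary components of the universal cover and a non-zero $n$--dimensional homology class of their common stabiliser. Our main result, Theorem \ref{main}, is that there is a finite bipartite graph of groups $\Gamma(G)$, depending only on $G$, which encloses all such annuli. It also encloses every almost invariant set over any $PDn$ subgroup. Its edges are dual to annuli and tori. Each characteristic vertex is either an $I$--bundle, or is fibred over a compact $2$--orbifold with a $PDn$ group as fibre. Theorem \ref{deformation} then says that at all the other vertices the boundary is determined by $G$. This answers the question of Scott and Swarup in all dimensions. The interior $VPC$ tori of \cite{SS2} can be added to $\Gamma(G)$ without disturbing its characteristic vertices (Theorem \ref{tori}).

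One might hope to use only annuli with $PDn$ groups. Example \ref{ex2} shows that this is impossible for $n\geq3$, even for manifolds. On the other hand, we do not prove that the groups of our $I$--bundle vertices are finitely generated, and we do not try to enclose interior tori which are not $VPC$.

We study an almost invariant set through its restriction to the boundary. The use of duality for this purpose goes back to Swarup \cite{Sw} and to Kropholler and Roller \cite{KR}, and is developed for $VPC$ annuli in section 2 of \cite{SS2}. Cyclic orders like ours occur in \cite{KK}. We also use Dunwoody's bound on tracks \cite{Du}, and the passage from a pretree to a bipartite tree as in \cite{Bo1, SS1}. There are three new steps. The common stabiliser of three boundary components is a $PDn$ group as soon as it carries an annulus. Annuli satisfy a Haken finiteness theorem, although their groups are arbitrary. Finally, the difference between two choices of $\partial G$ is a cohomology class which is a finite sum of annuli.

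Section \ref{prelim} contains the homological preliminaries, and section \ref{annuli} describes how annuli meet. The results are stated in section \ref{statement}. We prove finiteness in section \ref{finiteness}, construct the tree in section \ref{tree}, and identify its vertices and edges in section \ref{proofmain}. The deformation theorem is proved in section \ref{comparing}. Section \ref{addingtori} adds the tori, and section \ref{concluding} gives the examples and some problems.

\section{Preliminaries\label{prelim}}

Throughout, $n\geq1$ and $k$ is the field with two elements. Modules, finiteness conditions and Poincar\'{e} duality are taken over $k$ unless we say otherwise. A Poincar\'{e} duality pair over $\mathbb{Z}$, orientable or not, is one over $k$.

Let $\partial G=\{S_{1},\ldots,S_{m}\}$ be non-empty, and let $\Omega$ be the disjoint union of the sets $G/S_{i}$, with base points $\omega_{i}$. One should think of $\Omega$ as the set of boundary components of the universal cover. Write $S_{\omega}$ for the stabiliser of $\omega\in\Omega$, and $\Delta(\Omega)$ for the kernel of the augmentation $k\Omega\rightarrow k$, that is, the space of even finite subsets of $\Omega$.

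We use the following facts from \cite{BE} and \cite[Chapter V]{DD}, which hold over $k$ with the same proofs as over $\mathbb{Z}$. The pair $(G,\partial G)$, also written $(G,\Omega)$, is $PD(n+2)$ exactly when $G$ is a duality group of dimension $n+1$ whose dualising module $D=H^{n+1}(G;kG)$ is isomorphic to $\Delta(\Omega)$. In that case $G$ is of type $FP$, each $S_{i}$ is $PD(n+1)$, and the double of $G$ is $PD(n+2)$. For any module $M$, duality identifies the homology sequence of $0\rightarrow D\otimes M\rightarrow k\Omega\otimes M\rightarrow M\rightarrow0$ with
\begin{equation}
H_{n+2-j}(G;M)\rightarrow H^{j}(G;M)\rightarrow\bigoplus_{i}H^{j}(S_{i};M)\rightarrow H_{n+1-j}(G;M), \label{les}
\end{equation}
where the middle map is restriction. Also $H_{n+1}(G;M)=\Hom_{G}(D,M)$. In particular $\Hom_{G}(D,D)=H^{0}(G;k)=k$. So the isomorphism between $D$ and $\Delta(\Omega)$ is unique, and we treat it as an equality.

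If $\Omega$ is finite, then $G$ is virtually $PD(n+1)$, so $\Omega$ has two elements and the pair is an $I$--bundle. From now on $(G,\partial G)$ is a $PD(n+2)$ pair with $\Omega$ infinite.

Call a subgroup of $G$ \textit{thin} if its homological dimension is at most $n$.

\begin{lemma}
\label{thin}A subgroup of infinite index in a $PDr$ group has homological dimension less than $r$. The stabiliser $G_{\delta}$ of any non-zero $\delta\in D$ is thin. Hence $S_{\omega}\cap S_{\eta}$ is thin if $\omega\neq\eta$, and $S_{\omega}$ is its own commensuriser.
\end{lemma}

\begin{proof}
If $H$ has infinite index in a $PDr$ group $S$, then $H_{r}(H;M)=H^{0}(S;\Ind M)=0$. For $H=G_{\delta}$, the functor $H_{n+1}(H;-)$ is left exact, so $H_{n+1}(H;M)$ embeds in $H_{n+1}(H;D\otimes M)=H^{0}(G;\Ind M)$. This vanishes unless $H$ has finite index, which would make $G$ virtually $PD(n+1)$.
\end{proof}

Let $PG$ be the power set of $G$, with symmetric difference as addition and with the action $g\cdot X=Xg^{-1}$. Left translation commutes with this action, and so makes all our constructions equivariant. We write $X^{\ast}$ for the complement of $X$. An \textit{ideal} is a submodule of $PG$ closed under taking subsets. A set is $H$\textit{--finite} if it lies in finitely many cosets $Hg$. These sets form an ideal $\cF_{H}=\Ind_{H}^{G}PH$, and $\cF_{H}\cap\cF_{K}=\cF_{H\cap K}$. Let $\cS$ be the sum of the $\cF_{H}$ over all thin $H$. Its members are called \textit{small}.

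\begin{lemma}
If $\cI\subset\cJ\subset\cS$ are ideals, then $H_{n+1}(G;M\otimes\cJ/\cI)=0$ for all $M$.
\end{lemma}

\begin{proof}
Suppose that $\cJ=\cI+(\cJ\cap\cF_{K})$ with $K$ thin. Then $\cJ/\cI$ is the direct sum, over the cosets $Kg$, of the spaces $(\cJ\cap P(Kg))/(\cI\cap P(Kg))$. So it is induced from $K$, and Shapiro's lemma applies. The general case follows by extensions and direct limits.
\end{proof}

Put $Z=H_{n}(G;\cS)$ and $Z(H)=H_{n}(G;\cF_{H}\cap\cS)$. Thus $Z(H)$ depends only on the commensurability class of $H$, and equals $H_{n}(H;PH)$ if $H$ is thin. The lemma shows that $Z(H)$ is a subspace of $Z$. Applied to the sequence $0\rightarrow\cI\cap\cJ\rightarrow\cI\oplus\cJ\rightarrow\cI+\cJ\rightarrow0$, it gives
\[
Z(H)\cap Z(K)=Z(H\cap K).
\]
It also shows that $H^{1}(G;\cF_{H})=H_{n}(G;D\otimes\cF_{H})$ injects into $H^{1}(G;\cS)$ for thin $H$. Say that $X$ is \textit{carried by} $H$ if $X+Xg$ is $H$--finite for all $g$. Then a small set which is carried by a thin subgroup $H$ must be $H$--finite.

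For $\omega\in G\omega_{i}$, let $\Sigma_{\omega}$ be the coset $\{g:g\omega_{i}=\omega\}$. It is not small, because no subgroup of finite index in $S_{\omega}$ is thin. The module $\cF_{S_{\omega}}\cap\cS$ is induced from the $S_{i}$--module $\cS_{\omega}$ of small subsets of $\Sigma_{\omega}$. So the last map of (\ref{les}) identifies $H^{1}(S_{i};\cS_{\omega})$ with $Z_{\omega}=Z(S_{\omega})$. In the same way, for thin $H\subset S_{\omega}$, the space $Z(H)$ consists of the subsets of $\Sigma_{\omega}$ carried by $H$ (with respect to translation by $S_{i}$), modulo $H$--finite sets and complementation. Again such a set is small only if it is $H$--finite.

Suppose that $X+Xg$ is small for all $g\in G$. Then $X\cap\Sigma_{\omega}$ determines a class $\partial_{\omega}X\in Z_{\omega}$. We say that $X$ \textit{cuts} $\omega$ if $\partial_{\omega}X\neq0$. Otherwise we write $X(\omega)=0$ if $X\cap\Sigma_{\omega}$ is small, and $X(\omega)=1$ if $X^{\ast}\cap\Sigma_{\omega}$ is small. In the last case we say that $X$ \textit{contains} $\omega$.

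For finite $F\subset\Omega$, consider those $X$ which cut no point outside $F$, and whose \textit{exceptional sets}
\[
\{g\in G:g\theta\notin F,\ 1_{X}(g)\neq X(g\theta)\},\qquad\theta\in\Omega,
\]
are all small. It is enough to check this for the points $\theta=\omega_{i}$. Modulo small sets, these $X$ form a Boolean algebra $\cB_{F}$. Its elements $0$ and $1$ are called \textit{trivial}.

\begin{proposition}
\label{boundary}The map $X\mapsto(\partial_{\omega}X)_{\omega\in F}$ is an isomorphism from the additive group $\cB_{F}/\{0,1\}$ onto the space of families $z_{\omega}\in Z_{\omega}$ with $\sum z_{\omega}=0$. If a thin subgroup $H$ fixes $F$ pointwise and every $z_{\omega}$ lies in $Z(H)$, then $X$ can be chosen to be carried by $H$ and to have $H$--finite exceptional sets.
\end{proposition}

\begin{proof}
As $PG$ is coinduced, $H^{1}(G;\cS)$ consists of the sets $X$ with every $X+Xg$ small, modulo small sets and complementation. The group $\bigoplus_{i}H^{1}(S_{i};\cS)$ is the direct sum of the $Z_{\omega}$, $\omega\in F$, and a summand coming from the unions of the remaining cosets. The condition defining $\cB_{F}$ says that $X$ restricts to zero in that summand. Now apply (\ref{les}) with $j=1$ and $M=\cS$, noting that its first term is zero. For the last assertion use $M=\cF_{H}$.
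\end{proof}

Every nontrivial $X\in\cB_{F}$ contains some point of $\Omega$. Otherwise, for $\theta\neq\theta^{\prime}$, it would lie up to a small set in $\{g:g\theta,g\theta^{\prime}\in F\}$, which is small by Lemma \ref{thin}.

\section{Essential annuli and their cores\label{annuli}}

For a pair $p=\{\omega,\eta\}$ of distinct points of $\Omega$, put $K_{p}=S_{\omega}\cap S_{\eta}$ and $Z_{p}=Z(K_{p})=Z_{\omega}\cap Z_{\eta}$.

\begin{definition}
An \textit{annulus of type} $p=\{\omega,\eta\}$ is a nontrivial element $X$ of $\cB_{p}$. Its \textit{core} is the class $\partial_{\omega}X=\partial_{\eta}X\in Z_{p}$.
\end{definition}

By Proposition \ref{boundary}, each non-zero element of $Z_{p}$ is the core of exactly two annuli of type $p$, which are complementary, and intersection with $\Sigma_{\omega}$ is injective on $\cB_{p}$.

\begin{remark}
For any $H\subset K_{p}$, the group $H_{n}(H;k)$ embeds in $Z_{p}$. So if $H$ is $PDn$, its fundamental class is a core. When $H$ is $VPCn$ we recover the almost invariant set dual to an essential annulus in the sense of \cite{SS2}. In a manifold, any proper map of $F^{n}\times I$ joining $\omega$ to $\eta$, with $[F]\neq0$ in $H_{n}(K_{p};k)$, gives an annulus.
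\end{remark}

\begin{lemma}
\label{disjoint}Let $X$ and $X^{\prime}$ be annuli of types $p=\{\omega,\eta\}$ and $p^{\prime}=\{\omega^{\prime},\eta^{\prime}\}$, where $\omega\notin p^{\prime}$ and $\omega^{\prime}\notin p$. Suppose that $X(\omega^{\prime})=X^{\prime}(\omega)=0$. Then $X\cap X^{\prime}=0$, unless $\eta\neq\eta^{\prime}$, the two cores are equal, and $X(\eta^{\prime})=X^{\prime}(\eta)=1$.
\end{lemma}

\begin{proof}
The element $X\cap X^{\prime}\neq1$ can cut only $\eta$ and $\eta^{\prime}$. By Proposition \ref{boundary} it is zero unless these are distinct and it has the same non-zero class at both. Its class at $\eta$ is $X^{\prime}(\eta)$ times the core of $X$, and similarly at $\eta^{\prime}$.
\end{proof}

For non-zero $z\in Z$, put $\Omega_{z}=\{\omega:z\in Z_{\omega}\}$. Call $z$ a \textit{fibre} if $\Omega_{z}$ has at least three elements.

\begin{lemma}
\label{atom}Let $z$ be a fibre, let $p\subset\Omega_{z}$ be a pair, and let $\theta\in\Omega_{z}-p$. The annulus $B$ with type $p$ and core $z$ which contains $\theta$ is an atom of $\cB_{p}$. Consequently $Z(K_{p}\cap S_{\theta})=\{0,z\}$, and if $\dim Z_{p}\geq2$ then $B$ contains all of $\Omega_{z}-p$.
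\end{lemma}

\begin{proof}
Write $p=\{\omega,\eta\}$, and let $X^{\prime}$ be the annulus with type $\{\omega,\theta\}$ and core $z$ such that $X^{\prime}(\eta)=0$. By Lemma \ref{disjoint} it is disjoint from every $X\in\cB_{p}$ with $X(\theta)=0$. Taking $X=B^{\ast}$, we see that $X^{\prime}$ and $B$ agree on $\Sigma_{\omega}$. So every such $X$ is disjoint from $B$ on $\Sigma_{\omega}$, and hence in $\cB_{p}$. Thus $B$ is an atom. The consequences follow because only one atom contains $\theta$, and because $B$ and $B^{\ast}$ are both atoms only if $\dim Z_{p}=1$.
\end{proof}

\begin{proposition}
\label{fibrePD}If $z$ is a fibre, the common stabiliser $L$ of three distinct points $\alpha,\beta,\gamma\in\Omega_{z}$ is a $PDn$ group.
\end{proposition}

\begin{proof}
Let $X_{\alpha}$ be the annulus with type $\{\beta,\gamma\}$ and core $z$ which does not contain $\alpha$, and define $X_{\beta}$ and $X_{\gamma}$ similarly. They are disjoint by Lemma \ref{disjoint}, and their sum cuts nothing, so it is $1$. We represent them by sets carried by $L$. These partition $G$ up to $L$--finite sets, and $X_{\alpha}\cap\Sigma_{\alpha}$ is $L$--finite, and so on.

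Let $V$ be any vector space, and let $V_{L}\subset V^{G}$ be the module of functions with $L$--finite support. It is induced from the coinduced $L$--module $V^{L}$. Fix $j\geq2$, so that $H^{j}(G;V_{L})=H^{j-1}(G;V^{G}/V_{L})$, and likewise for each $S_{i}$. Multiplication by the characteristic functions of our three sets gives endomorphisms of $V^{G}/V_{L}$. These induce idempotents $\pi_{\alpha},\pi_{\beta},\pi_{\gamma}$ on the cohomology groups, which have sum $1$ and commute with restriction.

Write $\bigoplus_{i}H^{j}(S_{i};V_{L})=R_{\alpha}\oplus R_{\beta}\oplus R_{\gamma}\oplus R^{\prime}$, where $R_{\alpha}$ comes from the functions on $\Sigma_{\alpha}$, and so on. The idempotents preserve the summands, and $\pi_{\alpha}R_{\alpha}=\pi_{\beta}R_{\beta}=\pi_{\gamma}R_{\gamma}=0$. In (\ref{les}), each of the first three summands maps isomorphically to $H_{n+1-j}(G;V_{L})=H_{n+1-j}(L;V^{L})$. Let $x\in\pi_{\beta}R_{\alpha}$. By exactness, some $c\in H^{j}(G;V_{L})$ restricts to an element $(x,x^{\prime},0,0)$. Then $\pi_{\beta}c$ restricts to $(x,0,0,0)$, and exactness gives $x=0$. Similarly $\pi_{\gamma}R_{\alpha}=0$. Hence $R_{\alpha}=0$, and so
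\[
H_{i}(L;V^{L})=0\quad\text{for all }i<n.
\]

Now take $j=1$, and regard $\Sigma_{\alpha}$ as a Cayley graph. The complement of a non-empty $L$--invariant $L$--finite set has finitely many $L$--orbits of components, each carried by $L$. As $Z(L)=\{0,z\}$, if the set removed is large enough then exactly two components are not $L$--finite. They agree with $X_{\beta}\cap\Sigma_{\alpha}$ and $X_{\gamma}\cap\Sigma_{\alpha}$ up to $L$--finite sets, and the others have $L$--finite union. Each of the two is $L$--invariant, so $z$ comes from a class $[L]\in H_{n}(L;k)$. Moreover, a function $\Sigma_{\alpha}\rightarrow V$ with $L$--finite coboundary has its class determined by the difference of its values on these two components. So cap product with $[L]$ is an isomorphism $V=H^{0}(L;V^{L})\rightarrow H_{n}(L;V^{L})$.

Thus the cap product $H^{j}(L;M)\rightarrow H_{n-j}(L;M)$ is an isomorphism for all $j$ when $M=V^{L}$. Every module embeds in one of this form, and $H_{n+1}(L;-)=0$. By dimension shifting it is an isomorphism for all $M$.
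\end{proof}

For a fibre $z$, let $\cA_{z}$ consist of the elements $X$ of the algebras $\cB_{F}$ such that every $\partial_{\omega}X$ is $0$ or $z$. This is a Boolean algebra, since on each $\Sigma_{\omega}$ the condition allows only the trivial sets and one complementary pair. Let $G_{z}$ be the stabiliser of $z$.

\begin{lemma}
\label{cyclic}Let $z$ be a fibre.
\begin{enumerate}
\item The set $\Omega_{z}$ has a cyclic order, canonical up to reversal, with the following property. If $F\subset\Omega_{z}$ is finite and $|F|\geq2$, the atoms of $\cA_{z}\cap\cB_{F}$ correspond to the arcs between consecutive points of $F$. Each is an annulus whose type is the pair of endpoints, and which contains just those points of $\Omega_{z}$ inside the arc.
\item The group $L$ of Proposition \ref{fibrePD} is the kernel of the action of $G_{z}$ on $\Omega_{z}$. It acts trivially on $\cA_{z}$, its fixed set in $\Omega$ is $\Omega_{z}$, and $G_{z}=N_{G}(L)=Comm_{G}(L)$.
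\end{enumerate}
\end{lemma}

\begin{proof}
1) By Proposition \ref{boundary} the algebra has $2^{|F|}$ elements, so it has $|F|$ atoms. Each point of $F$ is cut by exactly two atoms. Each atom cuts at least two points, and therefore exactly two. The graph with the atoms as vertices and $F$ as edge set is connected, since a nontrivial union of atoms cuts some point. So it is a cycle. Adding a point $\theta$ to $F$ subdivides the atom containing $\theta$, so these cyclic orders are compatible.

2) As $Z(L)=\{0,z\}$, we have $Comm_{G}(L)\subset G_{z}$. If $\theta\in\Omega_{z}$, then $Z(L\cap S_{\theta})\neq0$, so $\theta$ has finite $L$--orbit by Lemma \ref{thin}. As $L$ fixes three points, it preserves a linear order on $\Omega_{z}$, and so fixes $\theta$. The other assertions follow at once.
\end{proof}

Call a pair $p$ a \textit{window} if either $\dim Z_{p}\geq2$, or $Z_{p}$ has a single non-zero element and this is not a fibre. In that case put $\cA_{p}=\cB_{p}$ and $\Omega_{p}=p$. Let $V_{0}$ be the $G$--set of all windows and all fibres. Every annulus lies in $\cA_{v}$ for some $v\in V_{0}$.

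\begin{lemma}
\label{PDsets}Let $H$ be a $PDn$ subgroup of $G$, so that $Z(H)=H^{0}(H;PH)$ has a single non-zero element $z$. Any nontrivial set $X$ carried by $H$ lies in $\cA_{z}$ if $z$ is a fibre, and is an annulus with core $z$ otherwise.
\end{lemma}

\begin{proof}
The restriction of $X$ to the boundary lies in $H_{n}(G;k\Omega\otimes\cF_{H})$, which is the direct sum, over the orbits $H\theta$, of the groups $H_{n}(H\cap S_{\theta};PH)$. By Lemma \ref{thin} only finite orbits contribute. So $X\in\cB_{F}$ for some finite $F$, and each $\partial_{\omega}X$ lies in $Z(H)$.
\end{proof}

\begin{lemma}
\label{intrinsic}The $G$--set $V_{0}$ and the algebras $\cA_{v}$ depend only on $G$. So does the element of $D$ formed by the points which a given $X\in\cA_{v}$ cuts.
\end{lemma}

\begin{proof}
For non-zero $\delta\in D$, define a $G$--map $\cF_{G_{\delta}}\rightarrow D\otimes\cS$ by sending a set $E\subset G_{\delta}g$ to $g^{-1}\delta\otimes E$. It induces a map $z\mapsto\delta\otimes z$ from $Z(G_{\delta})$ to $H_{n}(G;D\otimes\cS)=H^{1}(G;\cS)$, defined without reference to $\Omega$. Now $Z(G_{\delta})=\bigcap_{\omega\in\delta}Z_{\omega}$. Composing with $D\subset k\Omega$, we see that $\delta\otimes z$ is the element of $\cB_{\delta}/\{0,1\}$ with class $z$ at each point of $\delta$.

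Let $D_{z}$ consist of $0$ and all $\delta$ with $z\in Z(G_{\delta})$, so that $D_{z}=\Delta(\Omega_{z})$. The fibres are the $z\neq0$ with $\dim D_{z}\geq2$, and $\cA_{z}/\{0,1\}=D_{z}\otimes z$. By Lemma \ref{atom}, the windows are the $\delta\neq0$ for which $Z(G_{\delta})$ has dimension at least $2$ or is spanned by a non-zero element which is not a fibre. For these, $\cA_{\delta}/\{0,1\}=\delta\otimes Z(G_{\delta})$.
\end{proof}

A point $\theta\notin\Omega_{v}$ determines the ultrafilter $\{X:X(\theta)=1\}$ on $\cA_{v}$. We now show that every other element of $V_{0}$ also determines one.

\begin{proposition}
\label{compatible}Let $v$ and $w$ be distinct elements of $V_{0}$.
\begin{enumerate}
\item There is a unique pair of ultrafilters $x(v,w)$ on $\cA_{v}$ and $x(w,v)$ on $\cA_{w}$ such that $X\cap X^{\prime}=0$ whenever $X\in\cA_{v}-x(v,w)$ and $X^{\prime}\in\cA_{w}-x(w,v)$.
\item If $X\in\cA_{v}$ contains a point of $\Omega_{w}$, then $X\in x(v,w)$.
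\end{enumerate}
\end{proposition}

\begin{proof}
1) Suppose first that there are points $\omega\in\Omega_{v}-\Omega_{w}$ and $\omega^{\prime}\in\Omega_{w}-\Omega_{v}$. Take the ultrafilters which they determine. Any $X\in\cA_{v}$ with $X(\omega^{\prime})=0$ is a sum of annuli in $\cA_{v}$ which cut $\omega$ and do not contain $\omega^{\prime}$, and similarly for $w$. So we may assume that $X$ and $X^{\prime}$ are as in Lemma \ref{disjoint}. In the exceptional case of that lemma, the common core $z$ is a fibre and $\omega^{\prime}\in\Omega_{z}$. Hence $v\neq z$, so $v$ is the window $p$ and $\dim Z_{p}\geq2$. Then $X(\eta^{\prime})=X(\omega^{\prime})=0$ by Lemma \ref{atom}, so this case does not occur.

Otherwise we may assume $\Omega_{v}\subset\Omega_{w}$. Three points of $\Omega_{z}$ determine the fibre $z$, so $v$ is a window $p$ and $w$ is a fibre $z$. The annulus $B$ of Lemma \ref{atom} is an atom of $\cA_{p}$. Its complement contains no point of $\Omega_{z}$, so is an atom of $\cA_{z}$. Take the principal ultrafilters of these two atoms.

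For uniqueness, let $(x_{1},y_{1})$ and $(x_{2},y_{2})$ be two such pairs, with $x_{1}\neq x_{2}$ say, and take $X\in x_{2}-x_{1}$. Every element outside $y_{1}$ is disjoint from $X$, and every element outside $y_{2}$ is disjoint from $X^{\ast}$. So $y_{1}\neq y_{2}$, and every element of $y_{2}-y_{1}$ equals $X^{\ast}$. As this holds for every choice of $X$, both algebras equal $\{0,1,X,X^{\ast}\}$. Then $v$ and $w$ are the same window, a contradiction.

2) Each point of $\Omega_{w}$ is cut by some $X^{\prime}\in\cA_{w}-x(w,v)$, and then $X\cap X^{\prime}\neq0$.
\end{proof}

\section{The main theorem\label{statement}}

Let $T$ be a $G$--tree with a base vertex $y_{0}$. We write $G_{u}$ for the stabiliser of a vertex or edge $u$. An oriented edge $e$ points into a \textit{branch} of $T$. Let $Y_{e}$ be the set of $g$ such that $gy_{0}$ lies in that branch. It is carried by $G_{e}$, and a change of $y_{0}$ alters it by a $G_{e}$--finite set.

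We say that $e$ is \textit{dual to an annulus} of type $p$ if $G_{e}$ is thin and $Y_{e}$ is an annulus of type $p$. We say that $e$ is \textit{dual to a torus} if $G_{e}$ is $PD(n+1)$ and the associated splitting is adapted to $\partial G$, meaning that each $S_{i}$ is conjugate into one of its vertex groups. A vertex $v$ \textit{encloses} $X$ if, for every edge $e$ leaving $v$, one of $X\cap Y_{e}$ and $X^{\ast}\cap Y_{e}$ is small. The next two definitions are modelled on those of \cite{SS2}.

\begin{definition}
A vertex $v$ is of \textit{$I$--bundle type} if $G_{v}$ is the stabiliser of a pair $p\subset\Omega$, and every edge at $v$ is dual to an annulus of type $p$.
\end{definition}

\begin{definition}
\label{seifert}A vertex $v$ is of \textit{Seifert type} if $G_{v}=N_{G}(L)=Comm_{G}(L)$ for a $PDn$ subgroup $L$, and the following hold.
\begin{enumerate}
\item $G_{v}/L$ is the fundamental group of a compact $2$--orbifold $O$, whose boundary is divided into suborbifolds $\partial_{0}O$ and $\partial_{1}O$. In the universal cover, the components above $\partial_{0}O$ correspond equivariantly to the points of $\Omega$ fixed by $L$, and those above $\partial_{1}O$ to the edges at $v$.
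\item An edge corresponding to a compact arc is dual to an annulus, whose type is given by the two adjacent arcs. Its group contains $L$ with index at most $2$.
\item An edge corresponding to a line is dual to a torus. Its group contains $L$ with quotient $\mathbb{Z}$ or $\mathbb{Z}_{2}\ast\mathbb{Z}_{2}$.
\end{enumerate}
\end{definition}

The cases in which $G_{v}/L$ is finite or two-ended correspond to the solid torus and torus types of \cite{SS2}. An isolated annulus is counted here as an $I$--bundle.

\begin{theorem}
\label{main}(Main Result) Let $n\geq1$, and let $(G,\partial G)$ be a $PD(n+2)$ pair, not necessarily orientable, which has non-empty boundary and is not an $I$--bundle. There is a minimal bipartite $G$--tree $T$, with vertices of $V_{0}$--type and $V_{1}$--type and with finite quotient $\Gamma(G)$, which has the following properties.
\begin{enumerate}
\item Every $V_{0}$--vertex is of $I$--bundle type or of Seifert type.
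\item Every edge is dual to an annulus or to a torus.
\item Every annulus is enclosed by a $V_{0}$--vertex. So is every nontrivial almost invariant subset of $G$ over any $PDn$ subgroup.
\item The bipartite $G$--tree $T$ depends only on $G$, and not on $\partial G$.
\end{enumerate}
\end{theorem}

Nothing is lost in the excluded cases: a closed pair has no annuli, and an $I$--bundle is its own characteristic piece.

We will see that each $S_{\omega}$ has a unique minimal invariant subtree $T_{\omega}$, which may be a vertex. For a vertex or edge $u$ of $T$, put $\Omega_{u}=\{\omega:u\subset T_{\omega}\}$. This is the set of boundary components which meet $u$. The groups $G_{u}\cap S_{\omega}$, for $\omega\in\Omega_{u}$, make up the part of $\partial G$ lying in $u$.

\begin{theorem}
\label{deformation}(Deformation Theorem) Let $(G,\Omega)$ and $(G,\Omega^{\prime})$ be two pairs as in Theorem \ref{main} with the same group $G$. There are bijections $\varphi_{y}:\Omega_{y}^{\prime}\rightarrow\Omega_{y}$, one for each $V_{1}$--vertex $y$ of $T$, such that $\varphi_{gy}(g\alpha)=g\varphi_{y}(\alpha)$ for all $g\in G$, and $\varphi_{y}(\Omega_{e}^{\prime})=\Omega_{e}$ for every edge $e$ at $y$. In particular, the two pairs induce the same family of boundary subgroups in each $V_{1}$--vertex group, attached to the edge groups in the same way.
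\end{theorem}

\section{A finiteness theorem for annuli\label{finiteness}}

Say that $v\in V_{0}$ \textit{separates} $\theta$ from $\theta^{\prime}$ if some $X\in\cA_{v}$ has $X(\theta)=1$ and $X(\theta^{\prime})=0$. By Lemma \ref{cyclic}, $X$ can then be taken to be an annulus.

\begin{proposition}
\label{finite}Only finitely many elements of $V_{0}$ separate two given points of $\Omega$.
\end{proposition}

We first replace annuli by actual sets, in a way which preserves disjointness exactly. Let $R$ be the $2$--skeleton of a Rips complex on the vertex set $G\times\{1,\ldots,m\}$. As $G$ is $FP_{2}$, we can choose the parameter so large that $H^{1}(R;k)=0$, every edge lies in a triangle, and each set $\widehat{\Sigma}_{\omega}=\Sigma_{\omega}\times\{i\}$, where $\omega\in G\omega_{i}$, spans a connected subgraph. For each $i$ choose an ordered triple $\xi_{i}$ of distinct points of $\Omega$ beginning with $\omega_{i}$. For an annulus $X$ of type $p$, let $\widehat{X}$ be the set of vertices $(g,i)$ such that $X$ contains the first entry of $g\xi_{i}$ which is not in $p$. We write $\delta C$ for the set of edges with just one end in $C$.

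\begin{lemma}
\label{hats}The operation $X\mapsto\widehat{X}$ is injective and commutes with translation and complementation. If $\theta\notin p$, then $\widehat{\Sigma}_{\theta}$ lies on one side of $\widehat{X}$. If the core of $X$ lies in $Z(H)$, where $H\subset K_{p}$, then $\delta\widehat{X}$ is $H$--finite. If $X\cap X^{\prime}=0$, then $\widehat{X}\cap\widehat{X^{\prime}}$ is empty.
\end{lemma}

\begin{proof}
Represent $X$ as in Proposition \ref{boundary}. On $G\times\{i\}$, the set $\widehat{X}$ differs from $X$ only within the exceptional sets of the entries of $\xi_{i}$, and these are $H$--finite. This leaves only the last assertion. Let $X^{\prime}$ have type $p^{\prime}$, and let $\theta$ be the first entry of $g\xi_{i}$ outside $p\cap p^{\prime}$. If $\theta\notin p\cup p^{\prime}$, it decides membership of both sets, and $X(\theta)X^{\prime}(\theta)=0$. If $\theta\in p-p^{\prime}$, it decides membership of $\widehat{X^{\prime}}$, and $X^{\prime}(\theta)=0$ because $X$ cuts $\theta$. The remaining case is symmetric.
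\end{proof}

A \textit{track} of a set $C$ of vertices is a class of edges of $\delta C$ under the equivalence relation generated by lying in a common triangle. Each track is a cocycle, and hence a coboundary. The next lemma is a form of Dunwoody's bound \cite{Du}.

\begin{lemma}
\label{tracks}Let $\cN$ be a nested $G$--invariant family of sets of vertices, such that each edge lies in the coboundary of only finitely many of them. The number of orbits of their tracks is at most six times the number of orbits of triangles.
\end{lemma}

\begin{proof}
Given a track $t$, choose $C\in\cN$ maximal with $t\subset\delta C$. We claim that, for some triangle $\sigma$ meeting $t$, no larger member of $\cN$ has the same intersection with $\sigma$. Suppose not. For $e\in t$, the members which properly contain $C$ and have $e$ in their coboundary then form a non-empty finite chain. Let $C_{e}$ be its least element. If $e,e^{\prime}\in t$ lie in a triangle $\sigma$, then $C_{e}\cap\sigma=C\cap\sigma$ by our supposition, so $C_{e^{\prime}}\subset C_{e}$. Hence $C_{e}$ is independent of $e$, which contradicts maximality and proves the claim. The members of $\cN$ with a given proper non-empty intersection with $\sigma$ form a chain. So $\sigma$ and $C\cap\sigma$ determine $C$ and $t$.
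\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Suppose that distinct elements $v_{1},v_{2},\ldots$ separate $\theta$ from $\theta^{\prime}$, by annuli $X_{j}\in\cA_{v_{j}}$ which contain $\theta$ and have types $p_{j}$. For $j\neq l$, Proposition \ref{compatible} shows that exactly one of the statements $X_{j}\in x(v_{j},v_{l})$ and $X_{l}\in x(v_{l},v_{j})$ holds. By part 2) of that proposition, each of $\theta$ and $\theta^{\prime}$ therefore lies in at most one $\Omega_{v_{j}}$. If $v_{j}$ is a fibre, then $X_{j}$ or $X_{j}^{\ast}$ is an atom of $\cB_{p_{j}}$, containing $\theta$ or $\theta^{\prime}$ respectively. So at most three indices have any given type. Passing to a subsequence, we assume that the $p_{j}$ are distinct and that no $\Omega_{v_{j}}$ contains $\theta$ or $\theta^{\prime}$.

For $v\in V_{0}$ and $r\geq1$, the sets $g\widehat{X}_{j}$ with $j\leq r$ and $gv_{j}=v$ divide the vertices of $R$ into classes, two vertices being in the same class if none of these sets separates them. Call the classes the \textit{cells of $v$ at stage $r$}. Let $\cN_{r}$ be the family of all cells of all $v$ at stages up to $r$.

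This family is nested. For cells of the same $v$ this is clear. Let $C$ and $C^{\prime}$ be cells of $v\neq w$. For an annulus $X\in\cA_{v}-x(v,w)$, Lemma \ref{hats} shows that $\widehat{X}$ lies in a single cell of $w$ at every stage. This settles the case where $C$ lies in such a set $\widehat{X}$, and symmetrically for $C^{\prime}$. In the remaining case the complements of $C$ and $C^{\prime}$ are unions of such sets, and so are disjoint. Also $\delta\widehat{X}_{j}$ is $G_{v_{j}}$--finite, by Lemma \ref{hats} with $H=K_{p_{j}}$ for a window and $H=L$ for a fibre. So each edge lies in the coboundary of finitely many members of $\cN_{r}$.

By Lemma \ref{tracks}, the set of tracks of $\cN_{r}$ is eventually independent of $r$. Hence only finitely many tracks, from all stages together, pass through any one edge.

Let $C_{j}\subset\widehat{X}_{j}$ be the cell of $v_{j}$ at stage $j$ which contains $\widehat{\Sigma}_{\theta}$. It misses $\widehat{\Sigma}_{\theta^{\prime}}$. A fixed path from $\widehat{\Sigma}_{\theta}$ to $\widehat{\Sigma}_{\theta^{\prime}}$ crosses some track of $C_{j}$ an odd number of times. For infinitely many $j$ this is the same track $t=\delta U$, where $U$ contains $\widehat{\Sigma}_{\theta}$ and misses $\widehat{\Sigma}_{\theta^{\prime}}$.

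For $j\neq l$, either $\widehat{X}_{j}\subset C_{l}$ or $\widehat{X}_{l}\subset C_{j}$. So we can find four of these indices with
\[
C_{a}\subset\widehat{X}_{b}\subset\widehat{X}_{c}\subset C_{d}.
\]
As $t\subset\delta C_{a}\cap\delta C_{d}$, we have $t\subset\delta\widehat{X}_{b}\cap\delta\widehat{X}_{c}$. Thus $t$ is $K_{p_{b}}$--finite, and contains no edge of $\widehat{\Sigma}_{\eta}$ for $\eta$ outside $F=p_{b}\cap p_{c}$. It follows that the slices of $U$ in the sets $G\times\{i\}$ all represent one element of $\cB_{F}$, which contains $\theta$ but not $\theta^{\prime}$. As $|F|\leq1$, this contradicts Proposition \ref{boundary}.
\end{proof}

\section{The tree and its enclosing properties\label{tree}}

If $V_{0}$ is empty, let $T$ be a single $V_{1}$--vertex. If $V_{0}$ has one element, let $T$ be that vertex. For the rest of this section assume that $V_{0}$ has at least two elements.

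Say that $u\in V_{0}$ is \textit{between} $v$ and $w$ if $u\neq v,w$ and $x(u,v)\neq x(u,w)$. In that case choose $X\in x(u,v)-x(u,w)$. Every element of $\cA_{v}-x(v,u)$ lies in $X$, and every element of $\cA_{w}-x(w,u)$ lies in $X^{\ast}$. The uniqueness in Proposition \ref{compatible} gives
\[
x(v,w)=x(v,u),\qquad x(w,v)=x(w,u).
\]
So $w$ is not between $v$ and $u$. Clearly, for any $u^{\prime}\neq u$, the element $u$ is between $v$ and $u^{\prime}$ or between $u^{\prime}$ and $w$. Thus $V_{0}$ is a pretree. Next fix a point $\theta$ contained in some element of $\cA_{v}-x(v,w)$, and a point $\theta^{\prime}$ contained in some element of $\cA_{w}-x(w,v)$. Every $u$ between $v$ and $w$ separates $\theta$ from $\theta^{\prime}$. By Proposition \ref{finite}, the pretree has finite intervals.

Call two elements adjacent if nothing lies between them, and let $V_{1}$ be the set of maximal families of pairwise adjacent elements. For a pretree with finite intervals, the incidence graph on $V_{0}\sqcup V_{1}$ is a tree which induces the given betweenness on $V_{0}$; see \cite{Bo1} and \cite[Chapter 3]{SS1}. This is our tree $T$. By Lemma \ref{intrinsic} it depends only on $G$.

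Each $V_{1}$--vertex has at least two neighbours. Each edge $e$ at $v\in V_{0}$, always oriented away from $v$, determines an ultrafilter $x_{e}$ on $\cA_{v}$, and distinct edges determine distinct ultrafilters. We put $x(v,y)=x_{e}$ for every vertex $y$ in the branch of $e$. For $y\in V_{1}$ and $X\in\cA_{v}$, put
\[
X^{y}=\{g\in G:X\in x(v,gy)\}.
\]

\begin{lemma}
\label{basepoint}Each $x_{e}$ is determined by some point outside $\Omega_{v}$. For $y\in V_{1}$, the set $X^{y}+X$ lies in the union of two exceptional sets of $X$.
\end{lemma}

\begin{proof}
Let $v_{1}$ and $v_{2}$ be distinct neighbours of $y$. Choose $\theta_{i}$ contained in some $X_{i}\in\cA_{v_{i}}-x(v_{i},y)$. Given $v\in V_{0}$, choose $i$ so that $y$ separates $v_{i}$ from $v$. Every element of $\cA_{v}-x(v,y)$ is then disjoint from $X_{i}$. So $\theta_{i}\notin\Omega_{v}$, and $\theta_{i}$ determines $x(v,y)$. Translating, $x(v,gy)$ is determined by $g\theta_{1}$ or by $g\theta_{2}$. Both assertions follow.
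\end{proof}

\begin{corollary}
\label{enclosing}Each $v\in V_{0}$ encloses every element of $\cA_{v}$. The tree $T$ is minimal, and $G\backslash T$ is finite.
\end{corollary}

\begin{proof}
Take $y_{0}\in V_{1}$. Then $X$ differs by a small set from $X^{y_{0}}$, which is the union of those $Y_{e}$ with $X\in x_{e}$. This proves the first assertion. It also shows that the orbit of any $V_{1}$--vertex meets at least two branches at each $V_{0}$--vertex, and so spans $T$. In particular $G$ fixes no $V_{0}$--vertex, since its star would be a proper invariant subtree. So $T$ is minimal, and the quotient is finite as $G$ is finitely generated.
\end{proof}

\section{Proof of the Main Theorem\label{proofmain}}

Parts 3) and 4) of Theorem \ref{main} follow from section \ref{tree} and Lemma \ref{PDsets}. It remains to describe the vertices and edges. When $z$ is a fibre, $L$ denotes the group of Lemma \ref{cyclic}. An ultrafilter $x$ on $\cA_{z}$ selects an arc for each finite subset of $\Omega_{z}$, and so cuts the cyclic order open to a linear order.

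\begin{lemma}
\label{stabiliser}Let $x$ be the ultrafilter on $\cA_{z}$ determined by a point $\theta\notin\Omega_{z}$, and let $E$ be its stabiliser in $G_{z}$. Either $E/L$ has order at most $2$, or $E/L$ is $\mathbb{Z}$ or $\mathbb{Z}_{2}\ast\mathbb{Z}_{2}$. In the second case $E$ is $PD(n+1)$, and each $E$--orbit in $\Omega_{z}$ has neither an upper nor a lower bound.
\end{lemma}

\begin{proof}
Let $a<b$ in $\Omega_{z}$, and let $X\notin x$ be the annulus with type $\{a,b\}$ and core $z$. We may take its exceptional sets to be $L$--finite. Fix $\omega\in\Omega_{z}$. If $g\in E$ and $a<g\omega<b$, then $X(g\theta)=0$ and $X(g\omega)=1$, so $g$ lies in the exceptional set of $\theta$ or of $\omega$. Hence only finitely many elements of $E/L$ move $\omega$ into a given interval.

Let $Q^{+}$ be the subgroup of $E/L$, of index at most $2$, which preserves the order. It acts faithfully, so is torsion free. Take $\omega$ to be neither least nor greatest. Then $Q^{+}$ acts freely on the orbit of $\omega$, which is a linear order with finite intervals. So $Q^{+}$ is trivial or infinite cyclic. In the latter case this orbit, and hence every orbit, is unbounded in both directions, and any order-reversing element inverts $Q^{+}$. The lemma follows.
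\end{proof}

\begin{lemma}
\label{subtrees}Let $\omega\in\Omega$.
\begin{enumerate}
\item No subgroup of finite index in $S_{\omega}$ fixes an edge of $T$. Hence all these subgroups have the same unique minimal subtree $T_{\omega}$.
\item An edge $e$ lies in $T_{\omega}$ if and only if neither $Y_{e}\cap\Sigma_{\omega}$ nor $Y_{e}^{\ast}\cap\Sigma_{\omega}$ is small.
\item A vertex $v\in V_{0}$ lies in $T_{\omega}$ if and only if $\omega\in\Omega_{v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Let $S$ have finite index in $S_{\omega}$ and fix $v\in V_{0}$. As $S$ is not thin, $v$ is a fibre $z$. We claim that $S$ fixes no ultrafilter as in Lemma \ref{stabiliser}. Otherwise $E$ is $PD(n+1)$ and contains $S$ with finite index. Then $L\cap S_{\omega}$ has finite index in $L$, so $\omega\in\Omega_{z}$. But $\omega$ has finite $E$--orbit, a contradiction. By Lemma \ref{basepoint}, the claim proves 1). It also shows that $\omega\in\Omega_{v}$ whenever $S_{\omega}$ fixes $v$.

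2) For any $\theta\in\Omega$, the set
\begin{equation}
\{g:e\text{ separates }gy_{0}\text{ from }gT_{\theta}\} \label{sides}
\end{equation}
is $G_{e}$--finite, because $g^{-1}e$ must lie on the path from $y_{0}$ to $T_{\theta}$. Let $H=G_{e}\cap S_{\omega}$, which is thin by 1). If $e$ is not in $T_{\omega}$, the part of $\Sigma_{\omega}$ on the far side of $e$ is therefore $H$--finite. If $e$ is in $T_{\omega}$, then $\Sigma_{\omega}y_{0}$ is unbounded on both sides of $e$. So neither part is $H$--finite, and as they are carried by $H$, neither is small.

3) If $v\notin T_{\omega}$, then $\Sigma_{\omega}$ lies, up to a small set, in $Y_{e}$ for one edge $e$ at $v$. So no element of $\cA_{v}$ cuts $\omega$, and $\omega$ determines $x_{e}$. The case $T_{\omega}=\{v\}$ was treated in 1). In the remaining case $T_{\omega}$ contains two edges at $v$. An element of $\cA_{v}$ which distinguishes their ultrafilters cuts $\omega$, by 2).
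\end{proof}

Thus our two definitions of $\Omega_{v}$ agree.

\begin{lemma}
\label{edges}Let $e$ be an edge at $v\in V_{0}$. If $v$ is a window, or if $v$ is a fibre and $G_{e}/L$ is finite, then $e$ is dual to an annulus of type $\Omega_{e}$, and $Y_{e}$ is an atom of $\cA_{v}$. Otherwise $e$ is dual to a torus, and $\Omega_{e}$ is empty.
\end{lemma}

\begin{proof}
In the first two cases $G_{e}$ is thin, and $Y_{e}$ is nontrivial by minimality. If $v$ is a window $p$, then $e$ lies in no $T_{\theta}$ with $\theta\notin p$. The exceptional sets of $Y_{e}$ lie in the sets (\ref{sides}), so $Y_{e}\in\cA_{p}$. If $v$ is a fibre, then $Y_{e}\in\cA_{v}$ by Lemma \ref{PDsets}. Corollary \ref{enclosing} shows that $Y_{e}$ is an atom, and hence an annulus. Its type is $\Omega_{e}$ by Lemma \ref{subtrees}.

In the last case Lemma \ref{stabiliser} applies with $E=G_{e}$. Each $\omega\in\Omega_{v}$ lies inside an interval, so is contained in some $X\notin x_{e}$. Hence $Y_{e}\cap\Sigma_{\omega}$ is small. By Lemma \ref{subtrees}, $e$ lies in no $T_{\omega}$, so its splitting is adapted to $\partial G$.
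\end{proof}

This proves part 2) of Theorem \ref{main}, and shows that windows are of $I$--bundle type. The next lemma completes the proof.

\begin{lemma}
Every fibre $z$ is a vertex of Seifert type.
\end{lemma}

\begin{proof}
Write $N=G_{z}$ and $Q=N/L$. We have only to construct the orbifold. Form a graph whose vertices are the points of $\Omega_{z}$ and the edges of $T$ at $z$, by joining $e$ to each point of $\Omega_{e}$. Let $\Theta$ be its set of components. A point $\omega\in\Omega_{z}$ is joined to nothing if $T_{\omega}=\{z\}$. Otherwise it is joined to at least two edges, and by Lemma \ref{cyclic} to exactly two. So a component is a torus edge, a single point of $\Omega_{z}$, a chain infinite in both directions, or a finite cycle.

A finite cycle consists of consecutive points, so contains all of $\Omega_{z}$, and then $Q$ is finite. Conversely, if $Q$ is finite, then $N$ is thin and $z$ has finite valence, so the graph is one cycle. In that case $Q$ acts faithfully on a polygon with sides indexed by the cycle, and $O$ is the quotient. From now on assume that $Q$ is infinite.

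\medskip
\textbf{The pair $(N,\Theta)$ is $PD(n+2)$.}
\medskip

If $T=\{z\}$, this pair is $(G,\Omega)$. Otherwise collapse all edges of $T$ not incident to translates of $z$. The remaining edge groups are $FP$, as is $G$, so $N$ is $FP$ by \cite[Proposition 2.13]{Bi}. Hence $Q$ is $FP_{\infty}$, and $H^{j}(N;kN)=H^{j-n}(Q;kQ)$. This vanishes for $j\leq n$, so $N$ is a duality group of dimension $n+1$. We must identify its dualising module.

Define a surjection $\rho:\Omega\rightarrow\Theta$ by sending a point of $\Omega_{z}$ to its component, and any other $\theta$ to the component of the edge at $z$ pointing towards $T_{\theta}$. The restriction map $D\rightarrow H^{n+1}(N;kN)$ has as its $k$--dual the map $H_{n+1}(G;\cF_{N})\rightarrow H_{n+1}(G;PG)$, which is the inclusion of $\Hom_{G}(D,\cF_{N})$ in $\Hom_{G}(D,PG)=\Hom_{k}(D,k)$. Its image consists, modulo constants, of the functions $\lambda:\Omega\rightarrow k$ such that
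\begin{equation}
\{g:\lambda(g\theta)\neq\lambda(g\theta^{\prime})\}\text{ is $N$--finite for all }\theta,\theta^{\prime}\in\Omega. \label{lambda}
\end{equation}
So to prove that $H^{n+1}(N;kN)\cong\Delta(\Theta)$, it suffices to show that (\ref{lambda}) holds exactly when $\lambda$ factors through $\rho$.

Fix a vertex $u$ of $T_{\theta}$. Unless $g^{-1}z$ lies on the path from $y_{0}$ to $u$, the element $\rho(g\theta)$ is the component of the edge pointing towards $gy_{0}$. So any function which factors through $\rho$ satisfies (\ref{lambda}).

Conversely, assume (\ref{lambda}), and let $e$ be an edge at $z$. We must show that $\lambda$ is constant on the set $\Phi$ of those $\theta$ for which $T_{\theta}$ meets the branch of $e$. Note that an $N$--finite subset of $Y_{e}$ is $G_{e}$--finite. Suppose that $e$ is dual to an annulus. Then $\{g\in Y_{e}:\lambda(g\omega_{1})=1\}$ is carried by $L$. So it lies in $\cA_{z}$, where it equals $0$ or the atom $Y_{e}$. For $\theta\in\Phi$, the set $Y_{e}\cap\Sigma_{\theta}$ is not small, and $\lambda(g\omega_{1})=\lambda(\theta)$ on all but a small part of it. So $\lambda$ is constant on $\Phi$. Suppose instead that $e$ is dual to a torus. By minimality $\Phi$ is a proper non-empty subset of $\Omega$. Using (\ref{sides}), both $1_{\Phi}$ and $\lambda1_{\Phi}$ satisfy (\ref{lambda}) with $G_{e}$ in place of $N$. But $\Hom_{G}(D,\cF_{G_{e}})=H_{n+1}(G_{e};PG_{e})=k$, so $\lambda1_{\Phi}$ is $0$ or $1_{\Phi}$.

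\medskip
\textbf{The base orbifold.}
\medskip

We claim that $Q$ acts properly and cocompactly on a simply connected surface $P$ whose boundary lines are indexed by $\Theta$. If $|\Theta|=2$, then $Q$ has two ends and we take a strip. Otherwise, let $DQ$ be the double of $Q$ along $\Theta$. It is the quotient by $L$ of the double of $N$, so it is $FP_{2}$ and $H^{2}(DQ;k[DQ])=k$. By Bowditch's theorem \cite{Bo2}, such a group acts properly and cocompactly by isometries on the Euclidean or hyperbolic plane. The plane is hyperbolic here, since every vertex of the Bass--Serre tree of the double has valence at least $3$. A minimal splitting of a hyperbolic $2$--orbifold group over two-ended subgroups is dual to a family of disjoint geodesics \cite[section 5.1]{GL}. Take $P$ to be the complementary region corresponding to the vertex group $Q$.

Assign a boundary line to $\partial_{1}$ if it corresponds to a torus edge, and to $\partial_{0}$ if it corresponds to a single point of $\Omega_{z}$. If it corresponds to a chain, its stabiliser acts properly and cocompactly on both the line and the chain. Two such actions are conjugate, so we can divide the line equivariantly into arcs indexed by the chain. An element of $Q$ acting trivially on $P$ now fixes $\Omega_{z}$ pointwise, so is trivial. Thus $O=Q\backslash P$ is as required by Definition \ref{seifert}.
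\end{proof}

\section{Comparing two boundaries of the same group\label{comparing}}

We now prove Theorem \ref{deformation}. Primes will denote objects defined using $\Omega^{\prime}$. Recall that $\Delta(\Omega)=D=\Delta(\Omega^{\prime})$. If $e$ is dual to an annulus, Lemma \ref{intrinsic} shows that $\Omega_{e}$ and $\Omega_{e}^{\prime}$ give the same element of $D$. We may assume that $T$ has a $V_{1}$--vertex $y_{0}$.

\begin{lemma}
\label{psi}There is a $G$--equivariant map $\psi:V_{1}\times\Omega^{\prime}\rightarrow k\Omega$ such that
\begin{enumerate}
\item $\psi(y,\alpha)+\psi(y,\beta)$ is the element $\alpha+\beta$ of $D$, and
\item if $\omega$ occurs in $\psi(y,\alpha)+\psi(y^{\prime},\alpha)$, then $T_{\omega}$ contains a $V_{0}$--vertex of the path from $y$ to $y^{\prime}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As an $S_{\omega}$--module, $D$ is the permutation module on the elements $\omega+\eta$ with $\eta\neq\omega$. Hence
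\[
H^{1}(G;k\Omega)=\bigoplus_{i}H_{n}(S_{i};D)=\bigoplus_{(\omega,\eta)}H_{n}(S_{\omega}\cap S_{\eta};k),
\]
the last sum being over the orbits of ordered pairs of distinct points.

Fix such a pair, put $K=S_{\omega}\cap S_{\eta}$, and let $c\in H_{n}(K;k)$ be non-zero. Let $W$ be an annulus of type $\{\omega,\eta\}$ with core $c$. Let $v$ be its type if that is a window, and its core otherwise. Then $K$ preserves $v$ and $\{W,W^{\ast}\}$. For $y,y^{\prime}\in V_{1}$, consider the sum of all cosets $hK$ such that $hW$ belongs to exactly one of $x(hv,y)$ and $x(hv,y^{\prime})$. By Lemma \ref{basepoint}, $W^{y}+W^{y^{\prime}}$ is $K$--finite, so this is an element $a(y,y^{\prime})$ of $k[G/K]$. The function $a$ is equivariant, and is additive in the sense that $a(y,y^{\prime})+a(y^{\prime},y^{\prime\prime})=a(y,y^{\prime\prime})$.

Embed $k[G/K]$ in $\cF_{K}$ by sending $hK$ to $Kh^{-1}$. The derivation $g\mapsto a(y_{0},gy_{0})$ then becomes the coboundary of $W^{y_{0}}$, whose class in $H^{1}(G;\cS)$ is $(\omega+\eta)\otimes c$. As $K$ is thin, $H^{1}(G;k[G/K])=H_{n}(K;D)$ injects into $H_{n}(K;D\otimes PK)=H^{1}(G;\cF_{K})$, and so into $H^{1}(G;\cS)$. So our derivation represents $(\omega+\eta)\otimes c$ already in $H_{n}(K;D)$. Its image under $hK\mapsto h\omega$ therefore represents the element $c$ of the displayed sum. The image of $a(y,y^{\prime})$ involves only points $h\omega$ for which $hv$ lies on the path from $y$ to $y^{\prime}$, and we have $hv\in T_{h\omega}$.

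Now fix $\alpha_{0}\in\Omega^{\prime}$, and apply this to the class of the derivation $g\mapsto g\alpha_{0}+\alpha_{0}\in D\subset k\Omega$. We obtain a finite sum $b:V_{1}\times V_{1}\rightarrow k\Omega$ of functions of the above kind, and an element $u\in k\Omega$, such that
\[
g\alpha_{0}+\alpha_{0}=b(y_{0},gy_{0})+gu+u\quad\text{for all }g\in G.
\]
Put $\psi(y,\alpha)=b(y_{0},y)+u+(\alpha+\alpha_{0})$. The last equation says that $\psi$ is equivariant, and 1) and 2) are clear.
\end{proof}

\begin{lemma}
\label{support}Suppose that $\alpha\in\Omega_{y}^{\prime}$ and that $\omega$ occurs in $\psi(y,\alpha)$. Then $\omega\in\Omega_{y}$, and every edge of $T_{\alpha}^{\prime}$ at $y$ lies in $T_{\omega}$. If $T_{\alpha}^{\prime}=\{y\}$, then $S_{\omega}$ is commensurable with $S_{\alpha}^{\prime}$.
\end{lemma}

\begin{proof}
Let $H=S_{\omega}\cap S_{\alpha}^{\prime}$. If $H$ has finite index in $S_{\alpha}^{\prime}$, it also has finite index in $S_{\omega}$, and so $T_{\omega}=T_{\alpha}^{\prime}$. This happens when $T_{\alpha}^{\prime}=\{y\}$, since $S_{\alpha}^{\prime}$ then preserves the finite set $\psi(y,\alpha)$.

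So assume that $H$ is thin, and hence that $T_{\alpha}^{\prime}$ has at least two edges at $y$. If one of them is not in $T_{\omega}$, then one of them points from $y$ into a branch disjoint from $T_{\omega}$. By Lemma \ref{psi}, $\omega$ occurs in $\psi(gy,\alpha)=g\psi(y,\alpha)$ for every $g\in S_{\alpha}^{\prime}$ with $gy$ in that branch. By Lemma \ref{subtrees}, these elements $g$ do not form a small set. But they lie in finitely many cosets of $H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deformation}]
Suppose first that two edges at $y$ are dual to annuli of the same type $p$. This condition is the same for $\Omega$ and $\Omega^{\prime}$. Their other ends cannot both be fibres, for then $p$ would be a window lying between them, by Lemma \ref{atom} and the proof of Proposition \ref{compatible}. So the ends are the window $p$ and a fibre $z$. By that proof the two annuli are complementary, so $y$ has valence $2$. Hence $\Omega_{y}=\Omega_{e}$, $\Omega_{y}^{\prime}=\Omega_{e}^{\prime}$ and $G_{y}=G_{e}$, where $e$ joins $z$ to $y$. The kernel of the action of $G_{e}$ on either of these two-point sets is $L$. This group is the same for both pairs, being the kernel of the action of $G_{z}$ on $D_{z}$. So either bijection is $G_{y}$--equivariant. We choose one for each orbit of such vertices and translate it.

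Now let $y$ be any other $V_{1}$--vertex, and let $\alpha\in\Omega_{y}^{\prime}$. Distinct edges at $y$ have at most one point of $\Omega$ in common, and distinct points of $\Omega$ have incommensurable stabilisers. So Lemma \ref{support} shows that $\psi(y,\alpha)$ is either zero or a single point of $\Omega_{y}$.

Suppose that $|\Omega_{y}^{\prime}|\geq2$. For distinct $\alpha,\beta\in\Omega_{y}^{\prime}$, the sum $\psi(y,\alpha)+\psi(y,\beta)=\alpha+\beta$ is non-zero and even. So $\varphi_{y}=\psi(y,-)$ is an injection $\Omega_{y}^{\prime}\rightarrow\Omega_{y}$, which induces an inclusion $\Delta(\Omega_{y}^{\prime})\subset\Delta(\Omega_{y})$ of subspaces of $D$. Then $|\Omega_{y}|\geq2$, so by symmetry these subspaces are equal, and $\varphi_{y}$ is onto. It is equivariant, and carries $\Omega_{e}^{\prime}$ to $\Omega_{e}$ because these give the same element of $D$.

By symmetry, the only case left is that both $\Omega_{y}$ and $\Omega_{y}^{\prime}$ have at most one element. Then $T\neq\{y\}$, and every edge $e$ at $y$ is dual to a torus. If $\Omega_{y}=\{\omega\}$, the $PD(n+1)$ group $G_{e}$ would lie in $S_{\omega}$ with finite index, contradicting Lemma \ref{subtrees}. So both sets are empty.
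\end{proof}

\section{Comparison with the decomposition of Scott and Swarup\label{addingtori}}

In this section $(G,\partial G)$ is a $PD(n+2)$ pair over $\mathbb{Z}$, orientable or not, with $\Omega$ infinite. Let $G_{0}$ be the intersection of the subgroups of $G$ of index at most $2$. Then $(G_{0},\Omega)$ is orientable and $G_{0}$ is not $VPC$. Let $T^{0}$ be the Bass--Serre tree of $\Gamma_{n,n+1}(G_{0})$. Its construction is invariant under automorphisms, so $G$ acts on it.

We use the following from \cite[Theorem 3.14 and section 8]{SS2}. No edge of $T^{0}$ crosses an almost invariant set over a $VPCn$ subgroup. Every orientable $VPC(n+1)$ subgroup of $G_{0}$ which is not conjugate into the boundary fixes a $V_{0}$--vertex of $T^{0}$. Such a vertex is of commensuriser type, or is an isolated torus, or is of interior Seifert type with $VPCn$--by--Fuchsian group. Let $U$ be the set of $V_{0}$--vertices of the last two kinds. They do not meet the boundary, and their edges are dual to essential $VPC$ tori.

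\begin{theorem}
\label{tori}The tree $T$ has a refinement $T^{+}$, depending only on $G$, which is obtained by splitting $V_{1}$--vertices along $VPC$ tori. Its $V_{0}$--vertices are those of $T$ together with the elements of $U$, each with the same stabiliser and incident edges as before. Every $VPC(n+1)$ subgroup of $G$ which is not conjugate into $\partial G$ has a subgroup of finite index fixing a $V_{0}$--vertex of $T^{+}$.
\end{theorem}

\begin{proof}
Let $T^{1}$ be obtained from $T^{0}$ by collapsing the edges not incident to $U$. Each $S_{\theta}\cap G_{0}$ fixes a unique vertex $w(\theta)$ of $T^{1}$, and $w(\theta)\notin U$.

Let $X$ be an annulus of type $p=\{\omega,\eta\}$, and put $K=K_{p}\cap G_{0}$. If an edge of $T^{1}$ separated $w(\omega)$ from $w(\eta)$, then $K$ would fix it, and so would be $VPCn$. Then $X\cap G_{0}$ would be equivalent to an almost invariant set over a subgroup of finite index in $K$. It would cross that edge, as it cuts a boundary component on each side. This is impossible, so $w(\omega)=w(\eta)$. Hence, for $v\in V_{0}$, all of $\Omega_{v}$ is sent to one vertex $w$.

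By \cite[Theorem 8.1]{BE}, the stabiliser $J$ of $w$ in $G_{0}$ forms a $PD(n+2)$ pair, whose boundary consists of the edges at $w$ and the points sent to $w$. Let $X\in\cA_{v}$ be an annulus as above. Proposition \ref{boundary}, applied to this pair, gives a subset of $J$ carried by $K$ which agrees with $X$ on $S_{\omega}\cap G_{0}$, cuts only $p$, and has $K$--finite exceptional sets. Extend it to $G_{0}$ by placing $g\notin J$ on the side which contains the edge from $w$ towards $gw$. The extension is again carried by $K$, cuts only $p$, and has $K$--finite exceptional sets. So it equals $X\cap G_{0}$, by Proposition \ref{boundary}. Thus all $\theta$ with $w(\theta)$ in a given branch at $w$ determine the same ultrafilter on $\cA_{v}$. We have proved:

\medskip
$(\ast)$ For each edge of $T^{1}$, the trees $T_{\theta}$ with $w(\theta)$ on the side away from $w$ all lie in a single branch of $T$ at $v$.
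\medskip

Now associate a set of vertices of $R$ to each oriented edge of $T$ or $T^{1}$. For an edge dual to an annulus take $\widehat{Y}_{e}$. For an edge dual to a torus take the union of the $\widehat{\Sigma}_{\theta}$ with $\theta$ on the given side. By Lemma \ref{hats} and $(\ast)$ these sets are nested, and each edge of $R$ lies in finitely many of their coboundaries. So they are the oriented edges of a $G$--tree \cite[Chapter II]{DD}. Up to subdivision this is the least common refinement of $T$ and $T^{1}$, which is unique \cite[Appendix A]{GL} and so depends only on $G$.

By $(\ast)$, each edge of $T^{1}$ has a side lying in a single branch at $v$. So $v$ is not split in the refinement. For $u\in U$, apply $(\ast)$ to the edge at $u$ which points towards $w$. It shows that each edge at $v$ has a side lying in a single branch at $u$, so $u$ is not split either. We obtain $T^{+}$ by restoring the $V_{0}$--vertices of valence $2$, and inserting a $V_{1}$--vertex between any two adjacent $V_{0}$--vertices.

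Finally let $H$ be a $VPC(n+1)$ subgroup not conjugate into $\partial G$. By Lemma \ref{thin} the same holds for its subgroups of finite index. So one of these fixes a vertex of $T^{0}$ which lies in $U$ or is of commensuriser type. In the second case it commensurises a $VPCn$ subgroup $L$ over which there are crossing almost invariant sets. By Lemma \ref{PDsets}, the non-zero element of $Z(L)$ is a fibre, and our subgroup fixes it.
\end{proof}

\section{Concluding remarks and problems\label{concluding}}

We end by showing that the class of annuli cannot be cut down to those with $VPC$ groups, or to those with Poincar\'{e} duality groups.

\begin{example}
\label{ex1}Let $F$ be a closed orientable hyperbolic $n$--manifold, $n\geq2$, and let $G$ be the product of $\pi_{1}(F)$ with a free group of rank $2$. The products of $F$ with a pair of pants and with a one-holed torus make $G$ into a $PD(n+2)$ pair with three boundary groups and with one. Every $K_{p}$ equals $\pi_{1}(F)$, which has no $VPCn$ subgroup, and $G$ has no $VPC(n+1)$ subgroup. So $\Gamma_{n,n+1}(G)$ is a single $V_{1}$--vertex, and the analogue of Theorem \ref{deformation} for $\Gamma_{n,n+1}$ is false. Here $\Gamma(G)$ is a single vertex of Seifert type.
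\end{example}

\begin{example}
\label{ex2}For each $n\geq3$ we construct a group $G$ which has two different boundaries, both coming from compact aspherical $(n+2)$--manifolds, but has no nontrivial almost invariant set over a $PDn$ subgroup. Moreover, some edge of $\Gamma(G)$ has a group which is not a Poincar\'{e} duality group. For Coxeter groups we refer to \cite{Da}.

Write $S^{n}=U\cup_{A}V$, where $A=S^{1}\times S^{n-2}$. Let $C$ be obtained from $S^{n}\times[0,1]$ by collapsing each arc $\{a\}\times[0,1]$ with $a\in A$. It contains copies $U_{0},V_{0},U_{1},V_{1}$ of $U$ and $V$, meeting pairwise in $A$. Let $B$ be their union. Take a triangulation in which these four are subcomplexes and no simplex contains $A$. Subdivide it barycentrically, and then take the derived subdivision away from $B$. Now $C$ is flag, and all unions of the four pieces are full. The link of a vertex outside $B$ meets $B$ in at most a simplex, and the link of a vertex of $B-A$ meets $A$ in a proper subcomplex.

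Coning off $U_{0}\cup V_{0}$ and $U_{1}\cup V_{1}$ gives a flag triangulation of $S^{n+1}$. Cut its Davis manifold along all walls belonging to the two cone points. A component is a contractible manifold on which the right-angled Coxeter group $W_{C}$ acts cocompactly. Its boundary components are contractible, and their stabilisers are the conjugates of $W_{U_{0}\cup V_{0}}$ and $W_{U_{1}\cup V_{1}}$. Let $G$ be the commutator subgroup of $W_{C}$, which is torsion free and of finite index. This gives the first pair. Coning off $U_{0}\cup V_{1}$ and $U_{1}\cup V_{0}$ also gives a sphere, and hence a second pair. None of its boundary groups is commensurable with $W_{U_{0}\cup V_{0}}$.

An intersection $W_{I}\cap wW_{J}w^{-1}$, with $w$ shortest in its double coset, is generated by the vertices of $I\cap J$ adjacent to every letter of $w$. If $w\neq1$, its first letter is not in $I$. So each $K_{p}$ has finite index in a conjugate of $W_{A}$, or of $W_{A^{\prime}}$ where $A^{\prime}$ is a simplex or a proper subcomplex of $A$. Davis's formula \cite[Theorem 8.5.1]{Da} states that
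\[
H^{j}(W_{J};kW_{J})=\bigoplus_{w\in W_{J}}\widetilde{H}^{j-1}(J-\sigma(w);k),
\]
where $\sigma(w)$ is a simplex of $J$ which is empty only for $w=1$. It shows that $Z_{p}=0$ in the case of $W_{A^{\prime}}$. In the case of $W_{A}$ it shows that $\dim Z_{p}=1$ and that $H^{2}(K_{p};kK_{p})\neq0$, so $K_{p}$ is not a Poincar\'{e} duality group.

In the latter case, suppose that $K_{p}$ contains a $PDn$ group $H$. Then $Z(H)=Z_{p}$. For an annulus $X$ of type $p$, the non-empty set $\delta\widehat{X}$ is $K_{p}$--invariant, and is $H$--finite by Lemma \ref{hats}. So $H$ has finite index in $K_{p}$, which is impossible. By Lemma \ref{PDsets}, $G$ has no nontrivial almost invariant set over a $PDn$ subgroup. By Proposition \ref{fibrePD} there are no fibres. So $p$ is a window of valence $2$ in $T$, and its edge groups are commensurable with $K_{p}$.
\end{example}

This construction is not available in dimension four, and our arguments give no finiteness conditions for the groups at a window. This leaves two questions.

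\begin{problem}
If $(G,\partial G)$ is a $PD4$ pair, is the group of every annulus edge of $\Gamma(G)$ a $PD2$ group?
\end{problem}

\begin{problem}
Are the edge groups of $\Gamma(G)$, and hence its vertex groups, always finitely generated?
\end{problem}

\end{document}
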